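\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\XX}{\mathcal X}
\newcommand{\II}{\mathcal I}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\ub}{\underline b}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[thm]
\numberwithin{equation}{section}

\title[Hyperbolic geometric flow]
{Breakdown of the hyperbolic geometric flow for small data in $n\geq 3$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

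\begin{abstract}
The hyperbolic geometric flow is the second order analogue of the Ricci flow, in which the acceleration of a Riemannian metric equals minus twice its Ricci curvature.

We show that Euclidean space is unstable for this flow in every dimension $n\geq3$. There are smooth compactly supported perturbations, of arbitrarily small size $\ep$, whose solutions break down at a time comparable to $\ep^{-1}$, and this order is optimal. This settles the stability problem for $n=3,4$, and disproves the stability theorem stated in \cite{DKL} for $n\geq5$.
\end{abstract}

\maketitle

\section{Introduction}

The hyperbolic geometric flow, also called the hyperbolic Ricci flow, is the equation
\begin{equation}\label{HGF}
\pa_t^2 g=-2\Ric(g)
\end{equation}
for a family $g(t)$ of Riemannian metrics on a fixed manifold. It was introduced by Kong--Liu \cite{KL} as a wave counterpart of Hamilton's Ricci flow \cite{Ha}. Up to terms quadratic in $\pa_tg$, it agrees with the evolution part of the vacuum Einstein equations for $-dt^2+g(t)$, but no constraints are imposed on the data. The simplest stationary solution is the Euclidean metric $\delta$ on $\R^n$. We study the Cauchy problem with data
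\begin{equation}\label{data}
g(0)=\delta+\ep g_0,\qquad \pa_tg(0)=\ep g_1,
\end{equation}
where $g_0,g_1$ are smooth, compactly supported symmetric tensors. The \emph{stability problem} asks whether, for every such pair and all sufficiently small $\ep>0$, there is a smooth solution for all $t\geq0$.

We first review what is known. Short time existence on closed manifolds is due to Dai--Kong--Liu \cite{DKL}. On surfaces, a conformal initial velocity reduces \eqref{HGF} to a scalar quasilinear wave equation. For data depending on one variable, Kong--Liu--Xu \cite{KLX} and Liu--Zhang \cite{LZ} gave criteria for global existence and for blow-up. Kong--Liu--Wang \cite{KLW} estimated the lifespan of small, slowly decaying solutions on the plane. Products with flat factors and homothetically shrinking metrics give singular solutions in higher dimensions, but these are not localized perturbations of $\delta$.

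In higher dimensions the expected answer has been positive. It is stated in \cite[Theorem 1.2]{DKL} that $\delta$ is stable for $n\geq5$, as a consequence of small data global existence for nonlinear wave equations. The dimensions $n=3,4$ were left open, and in \cite{DKL2} they are treated only for a damped version of the flow; see Theorem 5.1 and Remark 5.1 there.

\subsection{The main results}

We prove that the answer is negative for all $n\geq3$. By Proposition~\ref{p:lwp} below, the problem \eqref{HGF}--\eqref{data} has a unique maximal smooth solution. We denote its interval of existence by $[0,T_\ep)$. Norms of $\pa_tg$ and of the curvature are taken with respect to $g(t)$.

\begin{thm}[Breakdown for small data]\label{t:main}
Let $n\geq3$ and $C_*>0$. In the space of smooth $O(n)$-invariant pairs $(g_0,g_1)$ supported in $\{|x|\leq2\}$, with the $C^{2n+3}$ topology, there is an open set $\mathcal U$, containing a pair with $g_0=0$, which has the following property. There is $\ep_0>0$ such that, for all $(g_0,g_1)\in\mathcal U$ and $0<\ep\leq\ep_0$,
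\begin{equation}\label{life}
\frac1{3\ep}\leq T_\ep\leq\frac1\ep ,
\end{equation}
and
\begin{equation}\label{blow}
\limsup_{t\to T_\ep}\big(\|\pa_tg(t)\|_{L^\infty}+\|\Rm(t)\|_{L^\infty}\big)=\infty .
\end{equation}
Moreover, at some time before $T_\ep$ a sectional curvature exceeds $C_*$ in absolute value.
\end{thm}

\begin{rem}
Uniqueness holds among all smooth solutions, with no symmetry and no condition at infinity. So these data have no global smooth solution at all. The last assertion shows that the instability cannot be removed by a time dependent change of coordinates. We do not claim that the curvature alone is unbounded.
\end{rem}

Our second result needs no symmetry. It shows that $\ep^{-1}$ is the earliest possible order of the breakdown time, and that generic perturbations grow to a fixed size on this time scale.

\begin{thm}[Lifespan and generic growth]\label{t:gen}
Let $n\geq3$, and let $g_0,g_1$ be smooth and compactly supported. There is $c>0$, depending on $g_0$ and $g_1$, such that $T_\ep>c/\ep$ for all small $\ep$. If moreover
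\begin{equation}\label{generic}
\mathfrak b_j:=\pa_i(g_1)_{ij}-\tfrac12\pa_j(g_1)_{ii}
\end{equation}
is not identically zero, then there is $\tau\in(0,c]$ such that
\[
\liminf_{\ep\to0}\|g(\tau/\ep)-\delta\|_{L^\infty}>0 .
\]
\end{thm}

\begin{rem}
The second assertion explains the conflict with \cite{DKL}. The flow becomes a closed system of wave equations for $g$ in coordinates which are harmonic for $g(t)$ at every time, as in \cite[Section 3]{DKL}. But \eqref{HGF} is invariant only under time independent diffeomorphisms, and the harmonic condition is not propagated. We will see that $g^{ab}\Gamma^j_{ab}$ grows like $\ep t\,\mathfrak b_j$. This part of the solution does not disperse.
\end{rem}

Both theorems use the following local result.

\begin{prop}[Local well-posedness and continuation]\label{p:lwp}
Consider smooth data for \eqref{HGF} on $\R^n$ which equal $(\delta,0)$ for $|x|\geq R$. There is a unique maximal solution $g\in C^\infty([0,T)\times\R^n)$, and $g=\delta$ for $|x|\geq R+t$. If $T<\infty$, then $\|\pa_tg\|_{L^\infty}+\|\Rm\|_{L^\infty}$ is unbounded on $[0,T)$.
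\end{prop}

\subsection{An outline of the proof}
The argument has five parts.

\medskip
\emph{1. The differentiated equations.}
In Section~\ref{s:local} we find a symmetric hyperbolic system for the curvature and $\nabla\pa_tg$. Using the curvature as an unknown follows Friedrich's treatment of the Einstein equations \cite{Fr} and Kotschwar's uniqueness proof for the Ricci flow \cite{Ko}. We estimate this system with covariant energies and Hamilton's interpolation inequality, as was done for the skew mean curvature flow by Song--Sun \cite{SS} and Huang--Li--Tataru \cite{HLT}. This proves Proposition~\ref{p:lwp} and Theorem~\ref{t:gen}.

\medskip
\emph{2. The radial equations.}
In Section~\ref{s:radial} we split the radial flow into a wave system for the curvature and an ordinary differential equation, with no linear term, for the nondispersive part of the velocity. The data compress a spherical shell of small width $w$. In the shell we expect $g_{rr}\approx1+2\ep tf(r)$, where $\min f=-1$. The difficulty is to control the emitted waves, which focus at the origin, for a time $\ep^{-1}$ and while the metric degenerates.

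\medskip
\emph{3. Elliptic estimates.}
Spatial derivatives become large in the shell, so we commute only with $\pa_t$. In Section~\ref{s:ell} we recover pointwise bounds, including at the origin, from $L^2$ bounds for time derivatives.

\medskip
\emph{4. Energy estimates.}
Gronwall's inequality with $\|\pa_tg\|_{L^\infty}$ would lose powers of $\ep$. However, the large part of $\pa_tg$ is small in $L^1$ with respect to arclength. In Section~\ref{s:energy} we absorb it with a multiplier adapted to the shell, in the spirit of Morawetz \cite{Mo} and of Alinhac's ghost weight \cite{Al}. This carries the solution to a time at which the compression rate is a large constant.

\medskip
\emph{5. The breakdown.}
From that time on the problem is local and one dimensional. In Section~\ref{s:blow} we combine Riemann invariants with a Riccati inequality, as in the method of Lax \cite{La}.

\section{The differentiated equations and the local theory}\label{s:local}

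\subsection{A symmetric hyperbolic system}
Set $k=\frac12\pa_tg$, so that $\pa_tk=-\Ric$. We write $S*T$ for a linear combination, with constant coefficients, of metric contractions of $S\otimes T$, possibly tensored with $g$. We have
\begin{equation}\label{dtGa}
\pa_t\Gamma^c_{ab}=g^{cd}(\nabla_ak_{bd}+\nabla_bk_{ad}-\nabla_dk_{ab}),
\end{equation}
and hence $[\pa_t,\nabla]T=\nabla k*T$. Our convention is $\Ric_{jl}=g^{ik}R_{ijkl}$. Define
\begin{gather*}
B_j=\nabla^ik_{ij}-\tfrac12\nabla_j\tr k,\qquad
Q_{aij}=\nabla_ak_{ij}-g_{ai}B_j-g_{aj}B_i,\\
P_{jab}=\nabla_ak_{jb}-\nabla_bk_{ja}.
\end{gather*}

\begin{lemma}
Every smooth solution of \eqref{HGF} satisfies
\begin{equation}\label{sys}
\left\{\begin{aligned}
\pa_tB_j&=k*\nabla k,\\
\pa_tQ_{aij}&=-\nabla_a\Ric_{ij}+k*\nabla k,\\
\pa_t\Ric_{ij}&=-\nabla^aQ_{aij}+k*\Rm,\\
\pa_tP_{jab}&=-\nabla^iR_{ijab}+k*\nabla k,\\
\pa_tR_{ijab}&=-\nabla_iP_{jab}+\nabla_jP_{iab}+k*\Rm .
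\end{aligned}\right.
\end{equation}
\end{lemma}

\begin{proof}
We have $\pa_t\nabla k=-\nabla\Ric+k*\nabla k$. The equations for $B$, $Q$ and $P$ then follow from the contracted Bianchi identities
\[
\nabla^i\Ric_{ij}=\tfrac12\nabla_j\tr\Ric,\qquad
\nabla^iR_{ijab}=\nabla_a\Ric_{jb}-\nabla_b\Ric_{ja}.
\]
The last equation is the variation formula
\[
\pa_tR_{ijab}=-\nabla_i\nabla_ak_{jb}+\nabla_i\nabla_bk_{ja}
+\nabla_j\nabla_ak_{ib}-\nabla_j\nabla_bk_{ia}+k*\Rm .
\]
Its trace, after commuting derivatives, is $\pa_t\Ric_{ij}=-\Delta k_{ij}+\nabla_iB_j+\nabla_jB_i+k*\Rm$. This is the third equation.
\end{proof}

Let $Y=(B,Q,\Ric,P,\Rm)$, with
\[
|Y|^2=|B|^2+|Q|^2+|\Ric|^2+|P|^2+\tfrac12|\Rm|^2 .
\]
Since $\nabla k$ is a linear function of $(B,Q)$, the system \eqref{sys} has the form
\begin{equation}\label{sysY}
\pa_tY=\mathcal A^a\nabla_aY+k*Y .
\end{equation}
The coefficients $\mathcal A^a$ are built from $g$, so they are parallel. They are symmetric for the above inner product, and $|\langle\xi_a\mathcal A^aY,Y\rangle|\leq|\xi|_g|Y|^2$. These properties use only that $Q_{aij}$ and $\Ric_{ij}$ are symmetric, and $R_{ijab}$ antisymmetric, in $i,j$.

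Now regard the components of $U=(g,\Gamma,k,Y)$ as independent unknowns with these symmetries. Together with $\pa_tg=2k$, $\pa_tk=-\Ric$ and \eqref{dtGa}, equation \eqref{sysY} is a symmetrizable hyperbolic system
\begin{equation}\label{sysU}
\pa_tU=\mathbf A^a(g)\pa_aU+\mathbf F(U),
\end{equation}
whose coefficients are real analytic where $g$ is positive definite.

\subsection{Covariant energies}
Let $g$ be a solution which is Euclidean outside a compact set, and define
\[
\mathcal E_l=\sum_{j\leq l}\int|\nabla^jY|^2\,dv_g .
\]
We use Hamilton's inequality \cite[Section 12]{Ha}: for compactly supported tensors and $0\leq i\leq l$,
\begin{equation}\label{Ham}
\|\nabla^iT\|_{L^{2l/i}}\leq C(n,l)\|T\|_{L^\infty}^{1-i/l}\|\nabla^lT\|_{L^2}^{i/l},
\end{equation}
with a constant independent of the metric.

\begin{lemma}
For every $l\geq0$,
\begin{equation}\label{coven}
\frac d{dt}\mathcal E_l\leq C(n,l)\big(\|k\|_{L^\infty}+\|\Rm\|_{L^\infty}\big)\mathcal E_l .
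\end{equation}
\end{lemma}

\begin{proof}
Commuting \eqref{sysY} with $\nabla^j$ gives
\[
(\pa_t-\mathcal A^a\nabla_a)\nabla^jY=k*\nabla^jY+\sum_{i+i'=j-1}\nabla^iY*\nabla^{i'}Y .
\]
In the energy identity the principal term is a divergence, and the time derivatives of $g$ and $dv_g$ contribute $O(\|k\|_{L^\infty}\mathcal E_l)$. The sum is present only for $j\geq1$. It consists of products $k*k$ carrying $j+1$ derivatives, $k*\Rm$ carrying $j$ derivatives, and $\Rm*\Rm$ carrying $j-1$ derivatives. By H\"older's inequality and \eqref{Ham}, its $L^2$ norm is at most $C(\|k\|_{L^\infty}+\|\Rm\|_{L^\infty})\mathcal E_l^{1/2}$.
\end{proof}

Suppose that $g$ is uniformly equivalent to $\delta$. Applying the scalar Sobolev inequalities successively to the functions $|\nabla^jT|$, we obtain
\begin{equation}\label{Sob}
\|T\|_{L^\infty}\lesssim\sum_{j\leq n}\|\nabla^jT\|_{L^2},
\end{equation}
where the constant depends only on $n$ and on the equivalence constant.

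\subsection{Proof of Proposition~\ref{p:lwp}}
\emph{Step 1: Uniqueness.}
Two smooth solutions of \eqref{HGF} give two solutions $U,U'$ of \eqref{sysU}, and on compact sets
\[
\pa_t(U-U')=\mathbf A^a(g')\pa_a(U-U')+O(|U-U'|).
\]
First let $U'$ be the Euclidean solution. The energy estimate in backward cones of slope one shows that $g=\delta$ for $|x|\geq R+t$. Thus two solutions with the same data can differ only in $\{|x|\leq R+t\}$, and the energy estimate on $\R^n$ shows that they coincide.

\smallskip
\emph{Step 2: Existence.}
By the cone argument of Step 1 we may work on a large torus. We use two classical facts about \eqref{sysU}. First, smooth data have a unique smooth solution for a short time; this time is locally uniform, and the solution depends continuously on the data in every high Sobolev norm \cite{Ka}. Second, if the data are real analytic, then the solution is analytic in $(t,x)$ for as long as it is smooth \cite{AM}.

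Approximate $(g(0),k(0))$ by trigonometric polynomials, compute the other components of $U(0)$ from their definitions, and solve \eqref{sysU} on a common time interval. For each approximation, the Cauchy--Kovalevskaya theorem gives a solution of \eqref{HGF} near $t=0$. By uniqueness it agrees there with the first component $g$ of $U$. Hence the analytic tensor $\pa_t^2g+2\Ric(g)$ vanishes on the whole interval. Passing to the limit gives a smooth solution of \eqref{HGF}.

\smallskip
\emph{Step 3: Continuation.}
Suppose that $T<\infty$ and that $k$ and $\Rm$ are bounded. Then the metrics $g(t)$ are uniformly equivalent to $\delta$. By \eqref{coven} and \eqref{Sob}, all covariant derivatives of $k$ and $\Rm$ are bounded. By \eqref{dtGa} and induction, so are $\Gamma$ and all its coordinate derivatives. Therefore $(g,k)$ converges in $C^\infty$ as $t\to T$, and Step 2 extends the solution. \qed

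\subsection{Proof of Theorem~\ref{t:gen}}
Here constants may depend on $g_0,g_1$. As long as $\frac12\delta\leq g\leq2\delta$, we have $\|k\|_{L^\infty}\lesssim\|\nabla k\|_{L^2}+\|\nabla k\|_{L^\infty}$, because $n\geq3$. By \eqref{Sob},
\[
\|k\|_{L^\infty}+\|Y\|_{L^\infty}+\|\nabla Y\|_{L^\infty}\lesssim\mathcal E_{n+1}^{1/2}.
\]
Thus $\frac d{dt}\mathcal E_{n+1}\lesssim\mathcal E_{n+1}^{3/2}$, while $\mathcal E_{n+1}(0)\lesssim\ep^2$. For small $c$, a continuity argument gives $\mathcal E_{n+1}\lesssim\ep^2$ and $\frac23\delta\leq g\leq\frac32\delta$ for $t\leq c/\ep$. Proposition~\ref{p:lwp} then shows that $T_\ep>c/\ep$.

Let $\ep\leq\tau\leq c$ and $t\leq\tau/\ep$. Integrating \eqref{dtGa} and its first derivatives gives $\|g-\delta\|_{C^2}\lesssim\tau$. The first equation in \eqref{sys} gives $2B=\ep\mathfrak b+O(\ep\tau)$. By \eqref{dtGa}, the quantity $V^j=g^{ab}\Gamma^j_{ab}$ satisfies
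\[
\pa_tV^j=2B^j-2k^{ab}\Gamma^j_{ab}=\ep\mathfrak b_j+O(\ep\tau).
\]
Hence $V(\tau/\ep)=\tau\mathfrak b+O(\tau^2+\ep)$. If $\mathfrak b\not\equiv0$, fix $\tau$ small. Then $\|\pa_xg(\tau/\ep)\|_{L^\infty}\gtrsim\tau$ for all small $\ep$. The conclusion follows from $\|\pa_xg\|_{L^\infty}^2\lesssim\|g-\delta\|_{L^\infty}\|\pa_x^2g\|_{L^\infty}$. \qed

\section{The radial equations and the bootstrap}\label{s:radial}

\subsection{The radial equations}
By uniqueness, $O(n)$-invariant data give $O(n)$-invariant solutions. Set $m=n-1\geq2$ and write
\[
g=a(t,r)^2dr^2+\rho(t,r)^2g_{\mathbb S^m},\qquad ds=a\,dr,\qquad \pa_s=a^{-1}\pa_r .
\]
Time derivatives are always taken at fixed $r$. We define
\begin{gather*}
p=\frac{a_t}a,\qquad q=\frac{\rho_t}\rho,\qquad \beta=p-q,\qquad
\sigma=\rho_s,\qquad h=\frac\sigma\rho,\\
L=-\frac{\sigma_s}\rho,\qquad K=\frac{1-\sigma^2}{\rho^2},\qquad
D=L-K,\qquad M=\frac{\sigma_t}\rho .
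\end{gather*}
Here $p,q$ are the eigenvalues of $k$, and $L,K$ are the sectional curvatures of radial and tangential planes. The function $M$ is a component of $P$ in an orthonormal frame. The functions $p,q,L,K,M$ are smooth up to $r=0$ and vanish for large $r$, and $\beta,D,M$ vanish at $r=0$.

The eigenvalues of $\Ric$ are $mL$ and $L+(m-1)K$, so \eqref{HGF} becomes
\begin{equation}\label{pq}
p_t=-2p^2-mL,\qquad q_t=-2q^2-L-(m-1)K .
\end{equation}
From the definitions, \eqref{pq} and $[\pa_t,\pa_s]=-p\pa_s$ we get
\begin{equation}\label{ids}
q_s=M+h\beta,\quad K_s=2hD,\quad h_t=M-qh,\quad
\beta_t=-2(p+q)\beta-(m-1)D .
\end{equation}

\begin{lemma}[The wave system]
We have
\begin{equation}\label{wave}
\left\{\begin{aligned}
M_t+L_s+(m-1)hD&=h\beta^2-(2p+3q)M,\\
L_t+M_s+hM&=-(p+q)L,\\
K_t+2hM&=-2qK .
\end{aligned}\right.
\end{equation}
\end{lemma}

\begin{proof}
The last two equations follow by differentiating the definitions of $L$ and $K$ and using $\sigma_t=\rho M$. For the first, differentiate $M=q_s-h\beta$. By \eqref{pq} and \eqref{ids},
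\begin{align*}
\pa_tq_s&=-(p+4q)(M+h\beta)-L_s-2(m-1)hD,\\
\pa_t(h\beta)&=M\beta-(2p+3q)h\beta-(m-1)hD .
\end{align*}
Subtracting gives the claim.
\end{proof}

The equation for $\beta$ contains the linear term $D$, which we now remove. Let
\[
\II F(r)=\rho(r)^{-n}\int_0^rF\rho^n\,ds,\qquad \gamma=\beta-(m-1)\II M .
\]

\begin{lemma}[The nondispersive part]
We have $\gamma_t=-2p^2+2q^2+\mathcal N$, where
\begin{equation}\label{N}
\mathcal N=(m-1)\Big[nq\,\II M-\II\big(h\beta^2+((n-3)q-p)M\big)\Big].
\end{equation}
\end{lemma}

\begin{proof}
Since $K_s=2hD$, we have $L_s+(m-1)hD=\rho^{-n}(\rho^nD)_s$. The first equation of \eqref{wave} therefore gives $D=\II(h\beta^2-(2p+3q)M-M_t)$. On the other hand,
\[
\pa_t\II M=\II\big(M_t+(nq+p)M\big)-nq\,\II M .
\]
Adding these identities gives $\mathcal N=-(m-1)(D+\pa_t\II M)$. Now use the equation for $\beta$ in \eqref{ids}.
\end{proof}

\subsection{The data and the collapsing profile}
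Fix $\chi\in C_c^\infty(-1,1)$ with $|\chi'|\leq1$ and $\chi'(0)=-1$. For $0<w\leq1/8$, set
\[
u(r)=w\chi\Big(\frac{r-1}w\Big),\qquad f=u',\qquad J=[1-w,1+w].
\]
Thus $|u|\leq w$, $|f|\leq1$ and $f(1)=-1$. The set $\mathcal U$ will be a small neighbourhood of $(0,g_1^*)$, where
\[
g_1^*=\mathcal L_{u\pa_r}\delta=2f\,dr^2+2ru\,g_{\mathbb S^m}.
\]
For this pair, $p(0)=\ep f$ and $q(0)=\ep u/r$.

Given the solution, we define $b,\Theta,y$ by
\[
\frac1b=1-2\ep f\int_0^ta^{-4}\,dt',\qquad \Theta=\frac{a^4}{b^2},\qquad y=\frac{b_t}{2b},
\]
for as long as the first expression is positive. We will show that $b$ approximates $a^2$, and that $y$ is the large part of $p$. Outside $J$ we have $b=1$ and $y=0$. Direct differentiation gives
\begin{equation}\label{b}
b_t=\frac{2\ep f}\Theta,\qquad y=\frac{\ep f}{b\Theta},\qquad
\pa_t\log\Theta=4(p-y),\qquad y_t=2y^2-4py .
\end{equation}
In particular,
\begin{equation}\label{gay}
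\pa_t(\gamma-y)=-2(p-y)^2+2q^2+\mathcal N=-2(p-y+q)(\beta-y)+\mathcal N .
\end{equation}

\subsection{Norms and notations}
We use a large constant $Z$, depending only on $n$ and $C_*$, which is fixed in Section~\ref{s:blow}. After $Z$ we choose, in this order, a large constant $\Lambda$, a small width $w$, the neighbourhood $\mathcal U$, and $\ep_0$. \emph{Until the end of Section~\ref{s:energy}, implicit constants depend only on $n$ and $Z$.}

Let $N=2n+1$ and $X=(M,L,K)$. An integer subscript denotes time derivatives, so that $X_j=\pa_t^jX$ and $D_j=\pa_t^jD$. The exception is $H_j:=hD_j$. We set
\begin{gather*}
\|F\|^2=\int_0^\infty|F|^2\rho^m\,ds,\qquad
E=\sum_{j\leq N}\Big(\|M_j\|^2+\|L_j\|^2+\frac{m-1}2\|K_j\|^2\Big),\\
\XX_j=\sum_{i\leq j}|X_i|+\sum_{i<j}|H_i|,\qquad
\omega(r)=\min(r,r^{1-n/2}),\qquad \jr=(1+r^2)^{1/2}.
\end{gather*}
The size of the solution is measured by
\[
\ub(t)=\min_rb(t,r),\qquad \phi=\frac\ep b\,\mathbf 1_J,\qquad
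\mu(t)=w^{1/2}\ep\,\ub(t)^{-3/4},\qquad \kappa=\Lambda\mu .
\]

Consider the initial time. The values $X_j(0)$, $j\leq N$, are computed from \eqref{HGF} using at most $2n+3$ derivatives of the data. They equal $\ep$ times their linearizations, up to errors $O_w(\ep^2)$. This is uniform near $r=0$, because $M,L,K$ are components of tensors. The same holds for $H_j(0)$, $j<n$, and for $\beta(0)/r$, at the cost of one more derivative. For the pair $(0,g_1^*)$ the linearized solution is $tg_1^*$. Its linearized curvature vanishes, and so does its linearized $M$, which is $(u/r)'-(u'-u/r)/r$. Hence, for $\mathcal U$ and $\ep_0$ small, at $t=0$ we have
\begin{equation}\label{init}
\begin{gathered}
E^{1/2}+\XX_n+|q|\lesssim w\ep,\qquad |\beta-y|+|\gamma-y|\lesssim w\ep\,\omega,\\
|\Theta-1|+|\rho/r-1|+|\sigma-1|\lesssim\ep\leq w,
\end{gathered}
\end{equation}
and all the functions on the left vanish for $r\geq2$.

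\subsection{The bootstrap proposition}

\begin{prop}[Bootstrap proposition]\label{p:boot}
Let $T<T_\ep$. Suppose that on $[0,T]$ the function $b$ is defined, that $\ub\geq\ep/Z$, and that
\begin{gather}
\tfrac12\leq\Theta,\ \rho/r,\ \sigma\leq2,\label{B1}\\
E^{1/2}\leq\kappa,\qquad \XX_n\leq\kappa,\qquad
|q|\leq\kappa\jr^{1-n/2},\qquad |\beta-y|\leq\kappa\omega .\label{B2}
\end{gather}
Then on $[0,T]$ we have the improved bounds
\begin{gather}
|\Theta-1|+|\rho/r-1|+|\sigma-1|\lesssim w^{1/2},\label{I1}\\
E^{1/2}\lesssim\mu,\qquad \XX_n\lesssim\mu,\qquad
|q|\lesssim\mu\jr^{1-n/2},\qquad |\beta-y|\lesssim\mu\omega .\label{I2}
\end{gather}
\end{prop}

We assume its hypotheses until the proof is completed in Section~\ref{s:energy}. Note that $\mu\leq Z^{3/4}\ep^{1/4}$. We may thus require
\begin{equation}\label{small}
\mu\leq w^{1/2}\leq\Lambda^{-3}.
\end{equation}

\begin{lemma}\label{l:prof}
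We have $T<1/\ep$ and $b\leq5$. For $t>0$, every minimum point of $b(t,\cdot)$ has $f\leq-1/4$. The function $\mu$ is increasing, $\kappa\leq1$, and
\begin{gather}
\int\phi\,ds\lesssim\mu,\qquad \int\phi^2ds\lesssim\mu^2,\qquad
\int_0^t\!\!\int\phi^3ds\,dt'\lesssim\mu(t)^2,\label{phi}\\
\int_0^T\mu\,dt\lesssim w^{1/2},\qquad
\kappa^2+\int_0^t\kappa^2dt'\lesssim\mu(t),\qquad
\kappa^3+\int_0^t\kappa^3dt'\lesssim\mu(t)^2 .\label{mu}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{b}, $b=1+2\ep f\int_0^t\Theta^{-1}dt'$. Hence $0<b(t,1)\leq1-\ep t$, which gives $T<1/\ep$ and then $b\leq5$. At a minimum point of $b(t,\cdot)$ we have $f<0$ and $1+4\ep tf\leq b\leq1-\ep t$, so $f\leq-1/4$. At such a point $b_t\leq-\ep/4$ for all times. Therefore
\[
\ub(t')\geq\ub(t)+\tfrac14\ep(t-t'),\qquad 0\leq t'\leq t .
\]
It follows that $\mu$ is increasing, and that
\[
\ep\int_0^T\ub^{-3/4}dt\lesssim1,\qquad \ep\int_0^t\ub^{-5/2}dt'\lesssim\ub(t)^{-3/2}.
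\]
Since $a\approx b^{1/2}$, we also have $\int\phi^l\,ds\lesssim w\ep^l\ub^{1/2-l}$ for $l\geq1$. This proves \eqref{phi} and the first bound in \eqref{mu}. The remaining bounds follow from it, from \eqref{small} and from the monotonicity of $\mu$.
\end{proof}

We will freely use that $a\lesssim1$ everywhere, that $a\approx1$ outside $J$, and that $h\approx1/r$. Also $|y|\leq2\phi\leq2Z$. Writing $\eta=h\beta$, we obtain from \eqref{B2}
\begin{equation}\label{coef}
|p|+|q|\lesssim\phi+\kappa\jr^{1-n/2},\qquad |\eta|\lesssim\phi+\kappa\jr^{-n/2}.
\end{equation}

\section{Elliptic estimates}\label{s:ell}

We begin by differentiating \eqref{wave} in time. Define $F_j=(F_j^1,F_j^2,F_j^3)$ and $G_j$ by
\begin{equation}\label{wavej}
\left\{\begin{aligned}
M_{j+1}+\pa_sL_j+(m-1)hD_j&=F_j^1,\\
L_{j+1}+\pa_sM_j+hM_j&=F_j^2,\\
K_{j+1}+2hM_j&=F_j^3,\\
\pa_sK_j-2hD_j&=G_j .
\end{aligned}\right.
\end{equation}

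\begin{lemma}[The source terms]
For $j\leq N$,
\begin{equation}\label{FG}
|F_j|+|G_j|\lesssim(\phi+\kappa)\XX_j+\phi^2+\kappa^2\jr^{1-n}.
\end{equation}
\end{lemma}

\begin{proof}
Write the first three equations as $X_{j+1}+\mathsf LX_j=F_j$, where $\mathsf L=\mathsf A\pa_s+h\mathsf B$ and $\mathsf A,\mathsf B$ are constant matrices. By \eqref{ids}, $[\pa_t,\mathsf L]=-p\mathsf L+(M+\eta)\mathsf B$. The same computation applies to the fourth equation. Thus
\begin{align*}
F_{j+1}&=\pa_tF_j+p(F_j-X_{j+1})-(M+\eta)\mathsf BX_j,\\
G_{j+1}&=\pa_tG_j+pG_j+2(M+\eta)D_j .
\end{align*}
Here $G_0=0$, and $F_0$ is the right side of \eqref{wave}, in which $h\beta^2=\eta(p-q)$.

Give weight $1$ to $p$ and $q$, weight $2$ to $\eta$, weight $i+2$ to the components of $X_i$, and weight $i+3$ to $H_i$. By \eqref{pq} and the identities
\[
\eta_t=(p-q)M-(2p+3q)\eta-(m-1)H_0,\qquad \pa_tH_i=H_{i+1}-qH_i+MD_i,
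\]
the operator $\pa_t$ acts on polynomials in these variables and raises the weight by one. By induction, $F_j$ and $G_j$ are polynomials of weight $j+3$. Each monomial has at least two factors, and at least one factor other than $p,q$.

Every factor of such a monomial has weight at most $j+2$. All but one have weight at most $(N+3)/2=n+2$, and by \eqref{B2} and \eqref{coef} these are $O(\phi+\kappa)=O(1)$. If some $X_i$ or $H_i$ occurs, we may take the exceptional factor to be of this type. The monomial is then $O((\phi+\kappa)\XX_j)$. Otherwise the monomial contains $\eta$ and one more factor among $p,q,\eta$, and by \eqref{coef} it is $O(\phi^2+\kappa^2\jr^{1-n})$.
\end{proof}

Since $n\geq3$, we have $\|\jr^{1-n}\|\lesssim1$. We now view \eqref{wavej} as a system of equations in $r$ at a fixed time.

\begin{lemma}[Fixed time bounds]\label{l:ell}
Let $S=E^{1/2}+\mu$. Then
\[
\|\XX_N\|\lesssim S,\qquad \XX_n\lesssim S\jr^{-1},\qquad
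\sup_J|K_j|\lesssim S\quad(j\leq N).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: The terms $H_j$.}
For $r\geq1/2$ we have $|H_j|\lesssim|X_j|$. For $r\leq1/2$ we have $\phi=0$, and the first and last equations of \eqref{wavej} give
\[
H_j=h\,\II(F_j^1-G_j-M_{j+1}).
\]
In this region $|h\II F(r)|\lesssim\int_0^1|F(\tau r)|\tau^nd\tau$. Let $\|\cdot\|_*$ be either the norm $\|\cdot\|$ restricted to $r\leq1/2$, or $\sup_{r\leq1/2}r^\theta|\cdot|$ with $0\leq\theta\leq n/2$. By Minkowski's inequality, $h\II$ is bounded for each of these norms. Hence \eqref{FG} gives $\|H_j\|_*\lesssim\|M_{j+1}\|_*+\|\XX_j\|_*+\mu$. By induction,
\begin{equation}\label{star}
\|\XX_j\|_*\lesssim\sum_{i\leq j}\|X_i\|_*+\mu,\qquad j\leq N .
\end{equation}
This proves the first bound.

\smallskip
\emph{Step 2: Away from the origin.}
By \eqref{wavej} and \eqref{FG}, for $j\leq N-1$,
\begin{equation}\label{ds}
|\pa_sX_j|\lesssim(1+r^{-1})\XX_N+\phi^2+\kappa^2\jr^{1-n}.
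\end{equation}
The same bound holds for $\pa_sK_N$, since the last equation of \eqref{wavej} does not contain $X_{j+1}$. If $r\geq1/4$, the interval $[r,r+1]$ has arclength comparable to one. By the Cauchy--Schwarz inequality and \eqref{phi},
\[
|X_j(r)|\lesssim\int_r^{r+1}(|X_j|+|\pa_sX_j|)\,ds
\lesssim r^{-m/2}\|\XX_N\|+\mu^2\mathbf 1_{r\leq2}+\kappa^2r^{1-n}\lesssim r^{-1}S .
\]
This also applies to $K_N$. It proves the third bound, and the second for $r\geq1/4$.

\smallskip
\emph{Step 3: Near the origin.}
If $r\leq1/4$, using \eqref{ds} on $[r,2r]$ gives, for $j\leq N-1=2n$,
\[
|X_j(r)|\lesssim r^{-1}\int_r^{2r}\XX_N\,dr'+\mu\lesssim r^{-n/2}S .
\]
We improve the exponent at the cost of time derivatives. Suppose that $|X_i|\lesssim r^{-\theta}S$ on $(0,1/2]$ for all $i\leq j$, where $0\leq\theta\leq n/2$. By \eqref{star} and \eqref{FG}, the same bound holds for $\XX_j$, and for $F_i,G_i$ with $i\leq j$. For $i\leq j-1$, the definition of $H_i$ and the last two equations of \eqref{wavej} then give
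\[
|D_i|+|M_i|\lesssim r^{1-\theta}S,\qquad |\pa_sK_i|\lesssim r^{-\theta}S .
\]
Integrating the last bound from $r=1/2$, we get $|X_i|\lesssim r^{-\theta'}S$ for $i\leq j-1$, with $\theta'=\max(\theta-\frac12,0)$. Starting from $(j,\theta)=(2n,n/2)$, we reach $(n,0)$ in $n$ steps. One more use of \eqref{star} gives $\XX_n\lesssim S$.
\end{proof}

\section{Energy estimates}\label{s:energy}

We first improve the bound for $E$, and then deduce the other assertions of Proposition~\ref{p:boot}.

\begin{prop}\label{p:en}
Under the hypotheses of Proposition~\ref{p:boot}, $E\lesssim\mu^2$ on $[0,T]$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:ell}, \eqref{B2}, \eqref{FG} and \eqref{phi},
\begin{equation}\label{rough}
\|\XX_N\|+\|F_j\|+\sup_J|K_j|\lesssim\kappa,\qquad j\leq N .
\end{equation}
The term to be absorbed is
\[
\mathcal D=\sum_{j\leq N}\int\phi\,(M_j^2+L_j^2)\rho^m\,ds .
\]

\emph{Step 1: The energy identity.}
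Multiply the first three equations of \eqref{wavej} by $2M_j$, $2L_j$ and $(m-1)K_j$, and add. The terms $hM_jK_j$ cancel, which leaves
\[
\pa_t\Big(M_j^2+L_j^2+\frac{m-1}2K_j^2\Big)+2\rho^{-m}\pa_s(\rho^mM_jL_j)=O(|F_j||X_j|).
\]
We integrate against $\rho^mds$, whose time derivative is $(p+mq)\rho^mds$. There are no boundary terms. By \eqref{coef} and \eqref{FG},
\[
\frac{dE}{dt}\lesssim\int\Big[(\phi+\kappa)\XX_N^2+(\phi^2+\kappa^2\jr^{1-n})\XX_N\Big]\rho^m\,ds .
\]
We have $\phi^2\XX_N\leq\phi\XX_N^2+\phi^3$. On $J$, \eqref{rough} gives $\XX_N^2\lesssim\sum_j(M_j^2+L_j^2)+\kappa^2$. Since $\int\phi\,ds\lesssim\kappa$, we arrive at
\begin{equation}\label{dE}
\frac{dE}{dt}\lesssim\mathcal D+\int\phi^3ds+\kappa^3 .
\end{equation}

\emph{Step 2: The multiplier.}
Define
\[
W(t,r)=\ep\int_0^r\mathbf 1_J\,b^{-1/2}\,dr',\qquad
\mathcal W=\sum_{j\leq N}\int WM_jL_j\,\rho^m\,ds .
\]
Then $W_s\approx\phi$ and $0\leq W\lesssim\mu$. Since $\pa_tb^{-1/2}=-yb^{-1/2}$ and $|y|\leq2Z$, we also have $|W_t|\lesssim\mu$. On the support of $W$ we have $h\lesssim1$, so there \eqref{wavej} gives
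\[
\pa_t(M_jL_j)=-\tfrac12\pa_s(M_j^2+L_j^2)+O\big(|X_j|^2+|F_j||X_j|\big).
\]
Integrating by parts, and using \eqref{rough} and $|p|+|q|\lesssim1$, we get
\[
\frac{d\mathcal W}{dt}=\frac12\sum_{j\leq N}\int W_s(M_j^2+L_j^2)\rho^m\,ds+O(\mu\kappa^2).
\]
Also $|\mathcal W|\lesssim\mu\kappa^2$. Hence, by \eqref{mu},
\[
\int_0^t\mathcal D\,dt'\lesssim\kappa(t)^3+\int_0^t\kappa^3dt'\lesssim\mu(t)^2 .
\]
It remains to integrate \eqref{dE}, using \eqref{init}, \eqref{phi} and \eqref{mu}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:boot}]
Proposition~\ref{p:en} and Lemma~\ref{l:ell} give
\begin{equation}\label{Xn}
E^{1/2}\lesssim\mu,\qquad \XX_n\lesssim\mu\jr^{-1}.
\end{equation}

\emph{Step 1: The bound for $\beta-y$.}
We use two estimates for $\II$:
\[
|\II F|\lesssim\omega\Big(\|F\|+\sup_{r\leq1/2}|F|\Big),\qquad
|\II(\mathbf 1_JF)|\lesssim\omega\int_J|F|\,ds .
\]
The first is the Cauchy--Schwarz inequality when $r\geq1/2$, and the other cases are immediate. By \eqref{Xn} we obtain $|\II M|\lesssim\mu\omega$. By \eqref{coef},
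\[
\big|h\beta^2+((n-3)q-p)M\big|\lesssim\phi^2+\kappa^2\jr^{1-n}+\kappa|M| .
\]
We apply the second estimate to $\phi^2$ and the first to the other two terms. With \eqref{N} and \eqref{phi} this gives $|\mathcal N|\lesssim\kappa^2\omega$. By \eqref{gay} and \eqref{B2}, $|\pa_t(\gamma-y)|\lesssim\kappa^2\omega$. Integrating with \eqref{init} and \eqref{mu} gives $|\gamma-y|\lesssim\mu\omega$, and hence $|\beta-y|\lesssim\mu\omega$.

\smallskip
\emph{Step 2: The bound for $q$.}
Since $q$ vanishes for large $r$, the first identity in \eqref{ids} gives
\[
|q|\leq\int_r^\infty\big(|M|+h|\beta-y|+h|y|\big)ds\lesssim\mu\jr^{1-n/2}.
\]
Here we used the $L^2$ bound for $M$ on $r\geq1/2$, its pointwise bound on $r\leq1/2$, Step 1, and \eqref{phi}. The integrals converge because $n\geq3$. This proves \eqref{I2}.

\smallskip
\emph{Step 3: The metric.}
We have $\pa_t\log\Theta=4(q+\beta-y)$, $\pa_t\log\rho=q$ and $\sigma_t=\rho M$. All three are $O(\mu)$, the last by \eqref{Xn}. So \eqref{I1} follows from \eqref{init} and \eqref{mu}.
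\end{proof}

\begin{cor}\label{c:t1}
There is a time $t_1<T_\ep$, with $2\ep t_1=1+O(w^{1/2})$, at which
\begin{gather*}
|q|+|p-y|+|\sigma-1|+|\rho/r-1|+|a-1|\,\mathbf 1_{r\notin J}\lesssim w^{1/2},\\
y\leq2\ep,\qquad \min_Jy\leq-Z/8 .
\end{gather*}
\end{cor}

\begin{proof}
Choose $\Lambda$ large compared with the implicit constants in \eqref{init} and \eqref{I2}, and then $w$ small. Let $t_1$ be the supremum of the times $T$ allowed in Proposition~\ref{p:boot}. By \eqref{init} and Lemma~\ref{l:prof}, $0<t_1\leq1/\ep$. The functions $p,q,L,K$ are bounded on $[0,t_1)$, so $t_1<T_\ep$ by Proposition~\ref{p:lwp}. At time $t_1$ we have $1/b\geq1/5$, and \eqref{B1}--\eqref{B2} hold with better constants. By maximality, $\ub(t_1)=\ep/Z$.

By \eqref{b} and \eqref{I1}, $\ub(t)=1-2\ep t(1+O(w^{1/2}))$, which gives the formula for $t_1$. The first line of bounds follows from \eqref{I1}, \eqref{I2} and \eqref{small}. Finally, $y=\ep f/(b\Theta)$. Where $f\geq0$ we have $b\geq1$, so $y\leq2\ep$. At a minimum point of $b$ we have $f\leq-1/4$, so $y\leq-Z/8$.
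\end{proof}

\section{Breakdown and growth of the curvature}\label{s:blow}

We now follow the solution after time $t_1$ and complete the proof of Theorem~\ref{t:main}. Since $w$ is chosen after $Z$, the errors in Corollary~\ref{c:t1} are as small as we like. In this section the implicit constants are independent of $Z$.

Let $z=p-mq$ and $R_\pm=\rho_t\pm\sigma$. In the equation for $z$ the curvature $L$ cancels. Indeed, \eqref{pq} gives
\begin{equation}\label{z}
z_t=-2(z+mq)^2+2mq^2+m(m-1)K .
\end{equation}
From $\rho_{tt}=\sigma_s-\rho q^2-(m-1)\rho K$ and $\sigma_t=(\rho_t)_s-p\sigma$ we get
\begin{equation}\label{R}
(\pa_t\mp\pa_s)R_\pm=\mp p\sigma-\rho q^2-(m-1)\rho K .
\end{equation}
Let $T'=\min(T_\ep,t_1+\frac18)$. We work in the region
\[
\Omega=\big\{(t,r):\ t_1\leq t<T',\ |r-1|\leq\tfrac12-2(t-t_1)\big\},
\]
whose lateral boundary does not meet $J$.

\subsection{Breakdown}

\begin{prop}\label{p:end}
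If $Z$ is large, depending only on $n$, then $T_\ep\leq t_1+10/Z$. Moreover, $\frac14\leq\rho\leq4$ in $\Omega$, and the backward characteristics of \eqref{R} from points of $\Omega$ stay in $\Omega$.
\end{prop}

\begin{proof}
Set
\[
\zeta(t)=\max_J(-z),\qquad \zeta_1=\zeta(t_1),\qquad \nu(t)=(\zeta(t)/\zeta_1)^{2/3}.
\]
By Corollary~\ref{c:t1}, $\zeta_1\geq Z/10$. On the initial slice of $\Omega$ we have $|R_\pm|\leq2$ and $z\leq1$, and also $z\geq-1$ outside $J$. We make the bootstrap assumptions, in $\Omega$ and up to some time,
\begin{equation}\label{B3}
\begin{gathered}
\zeta\geq\zeta_1/2,\qquad |R_\pm|\leq4\nu,\qquad \tfrac14\leq\rho\leq4,\qquad z\leq4\nu,\\
z\geq-4\nu\quad\text{and}\quad a\geq\tfrac23\qquad\text{for }r\notin J .
\end{gathered}
\end{equation}
They imply $\frac12\leq\nu\leq2\zeta/\zeta_1$, $|q|\lesssim\nu$ and $|K|\lesssim\nu^2$.

\smallskip
\emph{Step 1: The Riccati inequality.}
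The function $\zeta$ is locally Lipschitz. Evaluating \eqref{z} at a point where the maximum is attained, we get for almost every $t$
\[
\zeta'\geq2(\zeta-C\nu)^2-C\nu^2\geq\tfrac95\zeta^2,
\]
provided that $Z$ is large. Thus $\zeta$ is increasing and $\nu\geq1$. Changing variables from $t$ to $\zeta$ gives
\begin{equation}\label{ints}
t-t_1\leq\frac1{\zeta_1},\qquad \int_{t_1}^t\nu\,dt'\lesssim\frac1{\zeta_1},\qquad
\int_{t_1}^t\zeta\,dt'\leq\frac59\log\frac{\zeta(t)}{\zeta_1}.
\end{equation}

\emph{Step 2: The bounds for $z$, $\rho$ and $a$.}
By \eqref{z}, we have $z_t\leq C\nu^2$ in $\Omega$, and $|z_t|\leq C\nu^2$ outside $J$. Also $\int_{t_1}^t\nu^2dt'\lesssim\nu(t)/\zeta_1$. Hence $z\leq2\nu$, and $z\geq-2\nu$ outside $J$. Next, $|\rho_t|\leq4\nu$, and $|p|\lesssim\nu$ outside $J$. By \eqref{ints}, $\rho$ changes by $O(1/Z)$, and so does $\log a$ outside $J$. This improves the corresponding bounds in \eqref{B3}.

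\smallskip
\emph{Step 3: The Riemann invariants.}
On the lateral boundary the characteristic speed is $1/a\leq3/2<2$. So backward characteristics stay in $\Omega$. Let $R(t)$ be the maximum of $1$ and of $|R_\pm|$ over the slice of $\Omega$ at time $t$. We have $|p|\leq\zeta+C\nu$, $|\sigma|\leq R$ and $q^2+|K|\lesssim R^2\lesssim\nu R$. For large $Z$, the right side of \eqref{R} is therefore at most $\frac{11}{10}\zeta R$ in absolute value. By Gronwall's inequality and \eqref{ints},
\[
R(t)\leq2(\zeta(t)/\zeta_1)^{11/18}\leq2\nu(t).
\]

All the assumptions \eqref{B3} have been improved, so they hold up to time $T'$. By \eqref{ints}, $T'\leq t_1+10/Z<t_1+\frac18$. Hence $T_\ep=T'$.
\end{proof}

Together with Corollary~\ref{c:t1}, this gives $2\ep T_\ep=1+O_Z(w^{1/2})$, and so \eqref{life}. The statement \eqref{blow} follows from Proposition~\ref{p:lwp}.

\subsection{Growth of the curvature}
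It remains to prove the last assertion of Theorem~\ref{t:main}.

\begin{prop}
If $Z$ is large, depending only on $n$ and $C_*$, then $|L|$ or $|K|$ exceeds $C_*$ at some point with $t_1\leq t<T_\ep$.
\end{prop}

\begin{proof}
Write $T=T_\ep$, and suppose that $|L|,|K|\leq C_*$ on $[t_1,T)$.

\smallskip
\emph{Step 1: The metric degenerates in the shell.}
Since $T-t_1\leq10/Z$, the equations \eqref{pq} show that $|q|\leq2$ and $p\leq2$ everywhere, and that $|p|\leq2$ outside $J$. By \eqref{blow}, $p$ is unbounded in $J$. The function $A=a^2$ solves $A_{tt}=-2mLA$, so $A$ and $A_t$ extend continuously to $t=T$. As $p=A_t/(2A)$, there is $r_*\in J$ with $A(T,r_*)=0$. Moreover $c_*:=-A_t(T,r_*)>0$, since otherwise $A(\cdot,r_*)$ would vanish identically.

\smallskip
\emph{Step 2: A lower bound for $\sigma$.}
In $\Omega$ we have $\sigma^2=1-\rho^2K\leq1+16C_*$. As long as $\sigma>0$, the bound $p\leq2$ and \eqref{R} show that $R_+$ and $-R_-$ decrease along their characteristics at a rate of at most $C(n,C_*)$. Both are close to $1$ at time $t_1$. For large $Z$, a continuity argument gives $\sigma=\frac12(R_+-R_-)\geq\frac12$ in $\Omega$.

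\smallskip
\emph{Step 3: $A$ is Lipschitz in $r$.}
From now on we take $|r-1|\leq1/4$, and constants may depend on the solution. The functions $v=\rho_r/\rho=ha$ and $K_r=2vD$ are bounded, and $q_r=v_t$. Differentiate $A_{tt}=-2mLA$ in $r$, and compute $L_r$ from the second equation in \eqref{pq}. This gives
\[
(A_r)_{tt}+2mLA_r=2mA\big(v_{tt}+4qv_t+(m-1)K_r\big).
\]
The functions $A,A_t,A_{tt},q,q_t$ are bounded, and
\[
Av_{tt}=(Av)_{tt}-2(A_tv)_t+A_{tt}v,\qquad Aqv_t=(Aqv)_t-(Aq)_tv .
\]
Integrating twice in time and applying Gronwall's inequality, we see that $A_r$ is bounded. Consequently
\begin{equation}\label{A}
A(T-\tau,r)=c_*\tau+O(\tau^2+|r-r_*|).
\end{equation}

\emph{Step 4: The contradiction.}
For small $\ell>0$, let
\[
d(\tau)=\rho(T-\tau,r_*+\ell)-\rho(T-\tau,r_*)=\int_{r_*}^{r_*+\ell}\sigma A^{1/2}\,dr\geq0 .
\]
Since $\rho_{tt}=\rho(q_t+q^2)$ is bounded, $d$ extends to $\tau=0$, and $|d''|\lesssim1$ uniformly in $\ell$. Hence, for $0<\tau_1<\tau_2$,
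\[
d(\tau_1)\leq d(0)+\frac{\tau_1}{\tau_2}\,d(\tau_2)+C\tau_1\tau_2 .
\]
Take $\tau_1=\ell^{7/8}$ and $\tau_2=\ell^{3/4}$. By Step 2 and \eqref{A}, we have $d(0)\lesssim\ell^{3/2}$ and $d(\tau_i)\approx\ell\tau_i^{1/2}$. The inequality becomes $\ell^{23/16}\lesssim\ell^{3/2}$, which fails as $\ell\to0$.
\end{proof}

This fixes the constant $Z$ and completes the proof of Theorem~\ref{t:main}.

\end{document}
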